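# Geodesics from graph Laplacians: sample size and Rayleigh scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar proved that the half-wave propagator of a graph Laplacian on $N$ random points of an $n$-manifold moves a coherent state of wavelength $h$ along a geodesic, with error $O(h)$, once $N\gg h^{-(19n/2+16)}$. We obtain the same conclusion for the same operator when $N\gtrsim h^{-3(n+1)/2}$, up to logarithms. With a bandwidth proportional to the wavelength and an explicit correction of the speed, the exponent drops to $n+2$. We prove that $n+2$ is sharp at this bandwidth for $n\ge2$, by computing the leading error, which is Rayleigh scattering by the sampling noise. The normalisation $\lambda=1$ suppresses this scattering and allows the exponent $n+2-\frac{2}{n+4}$.

## 1. Setting and results

### 1.1 Setting

Let $M\subset\mathbb R^D$ be a smooth, compact, connected $n$-manifold without boundary, with volume $dx$ and Laplace–Beltrami operator $\Delta\ge0$. Let $X_1,\dots,X_N$, $N\ge3$, be independent with law $\mu=p\,dx$, where $p>0$ is smooth. Let $\mu_N$ be their empirical measure.

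Let $k\ge0$ be smooth on $[0,\infty)$, with $k(0)>0$, and suppose that $k$ and its derivatives decay exponentially. Rescaling $k$ and $\epsilon$ by constants, we assume $\int_{\mathbb R^n}k(|z|^2)dz=1$ and $\int z_1^2k(|z|^2)dz=2$. Put $K(x,y)=\epsilon^{-n/2}k(|x-y|^2/\epsilon)$. For a measure $\eta$ write $K\eta=\int K(\cdot,y)\,\eta(dy)$, and for a function write $KF=K(F\,dx)$. Fix $\lambda\ge0$ and set
$$\pi_N=(K\mu_N)^{-\lambda}\mu_N,\qquad m_N=K\pi_N,\qquad \Delta_NF=\frac1\epsilon\Big(F-\frac{K(F\pi_N)}{m_N}\Big).$$
This is the Coifman–Lafon Laplacian [CL], denoted $\Delta_{\lambda,\epsilon,N}$ in [K]. It is self-adjoint and nonnegative on $\mathcal H=L^2(m_N\pi_N)$. Let $U_N^t=e^{-it\sqrt{\Delta_N}}$.

A *coherent state* at $(x_0,\xi_0)\in T^*M$ is a function $\psi=h^{-n/4}a_0e^{iS/h}$. Here $a_0$ and $S$ are smooth, $a_0(x_0)\ne0$, $S(x_0)=0$, $dS(x_0)=\xi_0\neq0$, and $\operatorname{Im}S\ge c\operatorname{dist}(\cdot,x_0)^2$ on $\operatorname{supp}a_0$. Rescaling $h$, we take $|\xi_0|=1$. For $u\in C^\infty(M)$ define
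$$\langle u\rangle_t=\frac{\sum_j|U_N^t\psi(X_j)|^2u(X_j)}{\sum_j|U_N^t\psi(X_j)|^2}.$$
Taking the ambient coordinates for $u$ gives an estimator of the geodesic.

### 1.2 Previous results

Kumar's quantum-classical correspondence for the discrete graph Laplacian [K] states the following. If $\epsilon=h^{2+\alpha}$ with $\alpha\ge1$, and $|t|$ is less than the injectivity radius at $x_0$, then
$$\Pr\big[\,|\langle u\rangle_t-u(\exp_{x_0}t\xi_0)|>Ch\,\big]\le\exp\big(-cNh^{2n+4}\epsilon^{5n/2+4}\big).\tag{1.1}$$
At best this requires $N\gg h^{-(19n/2+16)}$. It underlies the algorithms in [KS], and I know of no later improvement.

Later work concerns eigenpairs [AV, W, GLV, D] and the heat semigroup [CW]. In particular, Divol [D] obtains relative eigenvalue errors $(N\epsilon^{n/2})^{-1/2}$ for eigenvalues up to order $1/\epsilon$, under a relative gap condition. An error of that size corresponds to a phase error $h^{-1}(N\epsilon^{n/2})^{-1/2}$ at wavelength $h$. The sampling error in Theorem 1 is smaller by a factor $\sqrt h$ or better, up to logarithms, and no gap is assumed.

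### 1.3 New results

Write
$$r=\sqrt\epsilon,\qquad\theta=r/h,\qquad\ell=\log(1/h),\qquad\kappa=|1-\lambda|+\theta^2,\qquad\rho=p^{1-\lambda}.$$
With $\hat k(s)=\int k(|z|^2)\cos(sz_1)\,dz=1-s^2+O(s^4)$, define
$$e(\tau)=\frac{1-\hat k(\theta\sqrt\tau)}{\theta^2},\qquad H_0=e(h^2\Delta),\qquad U^t=e^{-it\sqrt{H_0}/h}.$$
The group velocity is the explicit number
$$v=\frac{d}{d\theta}\sqrt{1-\hat k(\theta)}=1+O(\theta^2).$$
Let $x_t=\exp_{x_0}(vt\xi_0)$, and let $\xi_t$ be the unit direction of this geodesic. Let $Jf$ be the restriction of $f/\rho$ to the sample. For a parameter $L\ge\log N$, put
$$\sigma=\sqrt{\frac L{Nr^n}},\qquad\delta=\kappa\sqrt{\frac{L\ell}{Nh^{n+1}}},\qquad\beta=\frac{\sigma^2}h+h.$$

**Theorem 1 (propagators).** Fix $T>0$. There are $\theta_0,c,C>0$, depending only on $M,p,k,\lambda,T$, with the following property. Suppose $h\le c$, $\theta\le\theta_0$ and $\ell(\delta+\beta)\le c$. Then, with probability at least $1-e^{-L}$,
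$$\|U_N^tJf-JU^tf\|_{L^2(\mu_N)}\le C\ell(\delta+\beta)\|f\|_{L^2(M)}$$
simultaneously for all $|t|\le T$ and all $f$ in the range of $1_{[1/2,2]}(h^2\Delta)$.

**Theorem 2 (geodesics).** On the same event, for every coherent state $\psi$, every $u\in C^\infty(M)$, and $h\le h_0(\psi)$,
$$\sup_{|t|\le T}|\langle u\rangle_t-u(x_t)|\le C_{\psi,u}\left[h+\frac{\kappa^2L\ell^3}{Nh^{n+1}}+\Big(\frac{L\ell}{N\epsilon^{n/2}h}\Big)^2\right].\tag{1.2}$$

In Kumar's regime $\epsilon\lesssim h^3$ we have $v=1+O(h)$ and $\epsilon^{n/2}h^{3/2}\lesssim h^{n+2}$. Hence (1.1) holds, uniformly on any bounded time interval, with its right side replaced by
$$\exp\big(-N\epsilon^{n/2}h^{3/2}/\ell^3\big),$$
whenever this is at most $1/N$.

Substituting $L=\log N$ in (1.2) shows that $N\ge Ch^{-a}\ell^4$ gives error $O(h)$ with probability at least $1-1/N$, for the exponents $a$ in the last three rows below.

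| Result | Bandwidth | Speed | Exponent $a$ | $n=2$ |
|---|---|---|---|---|
| [K], any $\lambda$ | $\epsilon=h^3$ | $1$ | $19n/2+16$ | $35$ |
| Theorem 2, any $\lambda$ | $\epsilon=h^3$ | $1$ | $3(n+1)/2$ | $9/2$ |
| Theorem 2, any $\lambda$ | $\theta\le\theta_0$ fixed | $v$ | $n+2$ | $4$ |
| Theorem 2, $\lambda=1$ | $\theta=h^{1/(2n+8)}$ | $v$ | $n+2-\frac2{n+4}$ | $11/3$ |

The middle term of (1.2) is attained, up to logarithms. Define
$$\Sigma(\tau)=\frac{\hat k(\theta)^2}{4(2\pi)^{n-1}v\,e(1)}\;e(\tau)^2\big(1-\lambda+\lambda\theta^2e(\tau)\big)^2 .$$

**Theorem 3 (scattering law).** Let $n\ge2$, $0<t\le\operatorname{inj}(M)/2$, $\theta\le\theta_0$, and $\Gamma=\kappa^2/(Nh^{n+1})$. Consider a sequence of parameters with $h\to0$ and
$$h+\frac{\log^4N}{(N\epsilon^{n/2}h)^2}=o(\Gamma),\qquad\Gamma\log^6N\to0.$$
Put $\tilde u=(u-u(x_t))\,(p/p(x_t))^{2\lambda-1}$. Then
$$\langle u\rangle_t-u(x_t)=\frac1{Nh^{n+1}}\int_0^t\!\!\int_{S^*_{x_s}M}\Sigma(|\eta-\xi_s|^2)\,\tilde u\big(\exp_{x_s}(v(t-s)\eta)\big)\,d\eta\,\frac{ds}{p(x_s)}+o_P(\Gamma),$$
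where $o_P(\Gamma)/\Gamma\to0$ in probability.

For fixed $\theta$, the hypotheses say $h^{-n-1}\ell^6\ll N\ll h^{-n-2}$. For $u=|\cdot-x_t|^2$ the double integral is a positive constant, so the error is much larger than $h$. **Thus the exponent $n+2$ is sharp at this bandwidth, for every $\lambda$.**

This lower bound concerns the estimator $\langle u\rangle_t$ and is not a minimax statement. I do not claim that the last term of (1.2) is optimal, nor the two other new exponents in the table.

### 1.4 Method and credit

We show that, at wavelength $h$, the graph Laplacian is equivalent to $H_0$ plus an explicit random potential, up to an error quadratic in the sampling noise. The potential is a sum of independent terms, and we estimate it between resolvents.

Several ingredients have precedents. Measuring consistency in a discrete $H^{-1}$ norm comes from [GLV, D], and Lemma 7 is a variant of the interpolation in [BIK]. Square-root cancellation in operator norm is used for random Schrödinger operators in [BDH, CMS], and relative perturbation bounds are used for graph Laplacians in [W]. The formula in Theorem 3 is a single-collision term of the kind found in radiative transport [Sp, RPK].

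## 2. Continuum estimates

All constants are uniform in $h,\theta,N,L$ and $|t|\le T$. Inner products are linear in the first argument, and $\|f\|$ is the norm of $L^2(dx)$. For $\mathsf q\in\{1,2,\infty\}$ put
$$\|F\|_{j,\mathsf q}=\sum_{i\le j}r^i\|\nabla^iF\|_{L^{\mathsf q}},$$
on $M$ or on $M\times M$. Note that $r\le h$.

For $s\in\{r,h\}$, call a family of operators *$s$-local* if its kernels satisfy
$$|(s\nabla_{x,y})^j\mathcal K(x,y)|\le C_{j,A}\,s^{-n}(1+\operatorname{dist}(x,y)/s)^{-A}\qquad\text{for all }j,A.$$
We write $\mathrm{Loc}_s$ for any such family. Schur's test gives $\|\mathrm{Loc}_sF\|_{j,\mathsf q}\le C\|F\|_{L^{\mathsf q}}$. The commutator of $\mathrm{Loc}_s$ with a fixed smooth function is $s\,\mathrm{Loc}_s$.

We use three standard facts.

**(F1)** Let $g$ range over a bounded subset of $\mathcal S(\mathbb R)$. Then $g(s^2\Delta)$ is $s$-local. Modulo $s^2\mathrm{Loc}_s$, its kernel is $s^{-n}\check g(\operatorname{dist}(x,y)/s)$, cut off near the diagonal, where $\check g(|z|)$ is the inverse Fourier transform of $g(|\xi|^2)$ on $\mathbb R^n$. This follows by writing $g(s^2\Delta)$ as an integral of $\cos t\sqrt\Delta$ and inserting the Hadamard parametrix [So, Chs. 2–3]. The leading coefficient is $1+O(\operatorname{dist}^2)$, and the $j$-th term carries a factor $s^{2j}$.

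**(F2)** Let $\varphi_i$ be an orthonormal basis with $\Delta\varphi_i=\zeta_i^2\varphi_i$, $\zeta_i\ge0$. Then $\sum_{\zeta_i\in[j,j+1]}|\varphi_i(x)|^2\le C(1+j)^{n-1}$ [H].

**(F3)** Let $g$ range over a bounded set of real functions in $C_c^\infty(\mathbb R)$. Then $g(h^2\Delta)$ is a semiclassical pseudodifferential operator (ΨDO) with principal symbol $g(|\xi|^2)$. For bounded times, conjugation by $e^{-itg(h^2\Delta)/h}$ preserves compactly microlocalised ΨDOs and composes their principal symbols with the Hamiltonian flow (Egorov's theorem). For small times this propagator has, microlocally, the usual oscillatory integral parametrix [Z, Chs. 10, 11, 14, 15].

A constant $\Lambda\ge10$ will be fixed in Lemma 8. Let $\Pi=1_{[0,\Lambda]}(h^2\Delta)$, and let $E$ be its range, so $\dim E\le Ch^{-n}$. We take $\theta_0$ so small that $0.9\le e'\le1.1$ on $[0,\Lambda]$. The Hamiltonian $P(\xi)=\sqrt{e(|\xi|^2)}$ then moves points with $0<|\xi|^2\le\Lambda$ along geodesics, with speed in $[\frac12,\frac32]$. On $|\xi|=1$ the speed is $v$.

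The population objects are
$$q=Kp,\qquad\pi=q^{-\lambda}\mu,\qquad m=K\pi,\qquad HF=\theta^{-2}\big(F-K(F\pi)/m\big).$$

**Lemma 4.** In every norm $\|\cdot\|_{j,\infty}$ we have $q=p+O(r^2)$, $q^{-\lambda}p=\rho+O(r^2)$ and $m=\rho+O(r^2)$. Moreover,
$$K=I-\theta^2H_0+r^2\mathrm{Loc}_r,\qquad\rho H\rho^{-1}=H_0+h^2\mathrm{Loc}_r.$$

*Proof.* The distances $|x-y|$ and $\operatorname{dist}(x,y)$ are comparable, and the difference of their squares vanishes to fourth order on the diagonal. Taylor's formula for $k$ and (F1) therefore give $K=\hat k(r\sqrt\Delta)+r^2\mathrm{Loc}_r$. This is the first operator identity.

Since $|1-\hat k(s)|\le s^2$, it follows that $KF=F+O(r^2)$ in $\|\cdot\|_{j,\infty}$ for fixed smooth $F$. This gives the three expansions in turn. Finally,
$$\rho H\rho^{-1}=\theta^{-2}\Big(I-\frac\rho m\,K\,\frac{q^{-\lambda}p}\rho\Big)=\theta^{-2}(I-K+r^2\mathrm{Loc}_r).\qquad\square$$

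Let $\chi_1\in C_c^\infty((\frac12,2))$ equal $1$ near $1$. Given a coherent state $\psi$, put $f_0=\chi_1(h^2\Delta)(\rho\psi)$. Multiply $\psi$ by a constant of order one so that $\|f_0\|=1$, and set $f_t=U^tf_0$.

**Lemma 5.** We have $f_0=\rho\psi+O(h^\infty)$ uniformly on $M$. For symbols $a$ of order zero,
$$\langle\operatorname{Op}_h(a)f_t,f_t\rangle=a(x_t,\xi_t)+O(h),\qquad\|(\operatorname{Op}_h(a)-a(x_t,\xi_t))f_t\|_{j,2}=O(\sqrt h).$$
Also $|f_t(x)|\le C_Ah^{-n/4}(1+\operatorname{dist}(x,x_t)/\sqrt h)^{-A}$ for every $A$.

*Proof.* This is standard, and we recall the argument. The semiclassical wavefront set of $\rho\psi$ is $\{(x_0,\xi_0)\}$, which gives the first claim.

In coordinates centred at $x_0$, write $\rho\psi=h^{-n/4}e^{i\xi_0\cdot x/h}G_h(y)$ with $y=x/\sqrt h$. Then $G_h$ is an even Gaussian plus $O(\sqrt h)$ in $\mathcal S(\mathbb R^n)$. A ΨDO whose principal symbol vanishes at $(x_0,\xi_0)$ acts on $G_h$ as $\sqrt h$ times a linear form in $(y,D_y)$, plus $O(h)$ in $\mathcal S$. By parity its expectation is $O(h)$. A product of $j$ such operators, applied to $f_0$, is $O(h^{j/2})$ in $L^2$.

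By (F3), both statements hold for $f_t$ at $(x_t,\xi_t)$. Since $f_t$ is spectrally localised, they also hold with derivatives $h\nabla$ inserted. For the pointwise bound, choose the operators among local versions of $x-x_t$ and $hD-\xi_t$, and apply Sobolev's inequality in $y$. $\square$

## 3. Sampling estimates

From now on the hypotheses of Theorem 1 hold, with $c$ small. In particular $\sigma^2\le h$, $\sigma\le\beta$ and $Nh^{n+1}\ge1$. Let $\nu=\mu_N-\mu$. For a signed measure $\eta$ put
$$|\eta|_*=\sup\Big\{\Big|\int F\,d\eta\Big|:\ F\in C^\infty(M),\ \|F\|_{n,1}\le1\Big\}.$$

**Lemma 6.** With probability at least $1-\frac12e^{-L}$, we have $|\nu|_*\le C\sigma$.

*Proof.* Work in a finite atlas. For a coordinate box with sides at most $3r$ and for $A\ge1$, Bernstein's inequality gives
$$\Pr\big[|\nu(\text{box})|>A\sigma r^n\big]\le2e^{-c'AL}.$$
At most $C(\sigma r)^{-2n}\le CN^{n+2}$ boxes have their corners on a grid of mesh $\sigma r$. Every box with sides at most $r$ lies between two such boxes whose $\mu$-measures differ by $O(\sigma r^n)$. For large $A$, a union bound shows that $|\nu(\text{box})|\le C\sigma r^n$ for all boxes with sides at most $r$, with the stated probability.

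If $F$ is supported in a cube of side $r$, then $F(x)=\int_{y\le x}\partial_1\cdots\partial_nF(y)\,dy$. Fubini's theorem gives $|\int F\,d\nu|\le C\sigma r^n\|\partial_1\cdots\partial_nF\|_{L^1}$. A partition of unity at scale $r$ completes the proof. $\square$

We work on this event. The definition of $|\cdot|_*$ gives
$$|F\eta|_*\le C\|F\|_{n,\infty}|\eta|_*,\qquad\|K\eta\|_{j,\infty}\le C_j|\eta|_*,\qquad\Big|\iint\Phi\,d\eta\,d\eta'\Big|\le C|\eta|_*|\eta'|_*\|\Phi\|_{2n,1}.\tag{3.1}$$
Expanding $(K\mu_N)^{-\lambda}=(q+K\nu)^{-\lambda}$ in the norm $\|\cdot\|_{n,\infty}$, we find
$$|\dot\pi|_*\le C\sigma,\qquad|\pi_N-\pi-\dot\pi|_*\le C\sigma^2,\qquad\text{where }\ \dot\pi=q^{-\lambda}\nu-\lambda q^{-\lambda-1}(K\nu)\mu.\tag{3.2}$$
The functions $K\mu_N$ and $m_N$ are bounded above and below. So the norm $\|\cdot\|_N$ of $\mathcal H$ is equivalent to that of $L^2(\mu_N)$. Lemma 6, applied to a product, gives
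$$\Big|\int F\bar G\,d\nu\Big|\le C\sigma\|F\|_{n,2}\|G\|_{n,2},\qquad\|F\|_N\le C\|F\|_{n,2}.\tag{3.3}$$

Let $H_N=h^2\Delta_N$ and $F^\sharp(x,y)=\theta^{-1}(F(x)-F(y))$. Then
$$\langle F,G\rangle_N=\iint K\,F(x)\bar G(x)\,d\pi_Nd\pi_N,\qquad\langle H_NF,G\rangle_N=\frac12\iint K\,F^\sharp\bar G^\sharp\,d\pi_Nd\pi_N.\tag{3.4}$$
The same formulas hold for $H$ on $L^2(m\pi)$.

Each derivative $(r\nabla)^jK$ is bounded by a multiple of $K^*=r^{-n}(1+\operatorname{dist}/r)^{-n-3}$. Moreover,
$$\sum_{j\le2n}\iint K^*\,|(r\nabla)^jF^\sharp|^2\,dx\,dy\le C\|h\nabla F\|_{2n,2}^2.\tag{3.5}$$
For $j\ge1$ this follows from $r/\theta=h$. For $j=0$, write $y=\exp_xw$ and use
$$|F(x)-F(y)|^2\le|w|^2\int_0^1|\nabla F(\exp_xsw)|^2ds,$$
together with the invariance of Liouville measure under the geodesic flow.

Put $[F]=\|F\|_{2n,2}+\|h\nabla F\|_{2n,2}$. By Leibniz's rule and Cauchy–Schwarz,
$$\|KF^\sharp\bar G^\sharp\|_{2n,1}+\|K\,F(x)\bar G(x)\|_{2n,1}\le C[F][G].\tag{3.6}$$
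For $f\in E$, elliptic estimates give $[f/\rho]\le C_\Lambda\|f\|$. For $g\in\mathcal H$, put $\|g\|_+^2=\langle H_Ng,g\rangle_N+\|g\|_N^2$.

**Lemma 7.** For each $g\in\mathcal H$ there is $\tilde g\in C^\infty(M)$ with $\|g-\tilde g\|_N\le C\theta\|g\|_+$ and $[\tilde g]\le C\|g\|_+$.

*Proof.* Take a partition of unity $\{w_i\}$ with bounded overlap, $\int w_i\,dx\asymp r^n$ and $|\nabla^jw_i|\le C_jr^{-j}$. Write $i\sim i'$ when the two supports meet. Choose the diameters of the supports to be a small multiple of $r$, so that $K\ge c'r^{-n}$ on $\operatorname{supp}w_i\times\operatorname{supp}w_{i'}$ whenever $i\sim i'$.

By Lemma 6, $\int w_i\,d\mu_N\asymp r^n$. Let $g_i$ be the mean of $g$ with respect to $w_i\mu_N$, and let $\tilde g=\sum g_iw_i$. Jensen's inequality gives $\|\tilde g\|\le C\|g\|_N$ and
$$\|g-\tilde g\|_N^2+r^n\sum_{i\sim i'}|g_i-g_{i'}|^2\le C\iint K\,|g(x)-g(y)|^2d\mu_Nd\mu_N\le C\theta^2\|g\|_+^2.$$
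On $\operatorname{supp}w_i$ and for $j\ge1$, we have $\nabla^j\tilde g=\sum_{i'\sim i}(g_{i'}-g_i)\nabla^jw_{i'}$. Hence $r^j\|\nabla^j\tilde g\|\le C\theta\|g\|_+$, that is, $hr^{j-1}\|\nabla^j\tilde g\|\le C\|g\|_+$. $\square$

Regard $J$ as a map $E\to\mathcal H$, and let $B=H_NJ-JH_0$.

**Lemma 8.** For suitable $\Lambda$ and $\theta_0$:

(a) $\|J^*J-I\|\le C(\sigma+h^2)$.

(b) $\langle H_Ng,g\rangle_N\ge10\|g\|_N^2$ whenever $g\perp JE$.

(c) $|\langle Bf,g\rangle_N|\le C(\sigma+h^2)\|f\|\,\|g\|_+$ for all $f\in E$ and $g\in\mathcal H$.

*Proof.* (a) By (3.1), (3.2) and (3.6), replacing $\pi_N$ by $\pi$ in (3.4) costs $O(\sigma)$. By Lemma 4, $m\pi=(\rho^2+O(r^2))\,dx$.

(b) The norm $\|F\|_{n,2}$ is equivalent to $\|(1+r^2\Delta)^{n/2}F\|$. By (3.3) and the spectral theorem,
$$\|\tilde g-J\Pi(\rho\tilde g)\|_N\le C\|(I-\Pi)(\rho\tilde g)\|_{n,2}\le C\Lambda^{-1/2}\|h\nabla(\rho\tilde g)\|_{n,2}.$$
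For $g\perp JE$, Lemma 7 now gives $\|g\|_N\le C(\theta+\Lambda^{-1/2})\|g\|_+$, with $C$ independent of $\Lambda$. Fix $\Lambda$, and then $\theta_0$, so that this factor is at most $1/4$.

(c) Let $\|f\|=1$, $F=f/\rho$ and $F_1=(H_0f)/\rho$. Put $\Phi=K\cdot(\theta^{-1}F^\sharp-F_1(x))$. On the sample,
$$m_NBf=\int\Phi(\cdot,y)\,\pi_N(dy)=m(HF-F_1)+\int\Phi(\cdot,y)\,(\pi_N-\pi)(dy).$$
The first term is $O(h^2)$ in $\|\cdot\|_{n,2}$, by Lemma 4. The derivatives $(r\nabla)^j$, $j\le n$, of the second term are bounded pointwise by $C\sigma\sum_{i\le2n}\int|(r\nabla)^i\Phi|\,dy$. By (3.5), that term is $O(\sigma/\theta)$ in $\|\cdot\|_{n,2}$. Thus (3.3) and Lemma 7 give
$$|\langle Bf,g-\tilde g\rangle_N|\le C(\sigma/\theta+h^2)\,\theta\|g\|_+.$$

Next express $\langle Bf,\tilde g\rangle_N=\langle H_NF,\tilde g\rangle_N-\langle F_1,\tilde g\rangle_N$ by (3.4). Replacing $\pi_N$ by $\pi$ costs $O(\sigma[\tilde g])$, by (3.6). What remains is $\int(HF-F_1)\bar{\tilde g}\,m\,d\pi=O(h^2\|\tilde g\|)$. $\square$

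## 4. The effective random potential

Fix a real $\phi\in C_c^\infty(\mathbb R)$ equal to $1$ on a sufficiently large interval containing $[0,4]$. For unit vectors $f,g\in E$ and fixed smooth $a$,
$$(I-\phi(h^2\Delta))(af\bar g)=O(h^\infty)\quad\text{in }C^\infty.\tag{4.1}$$
Indeed, in charts the Fourier transforms of cutoffs of $f$ and $g$ are negligible outside a ball of radius $C/h$, and the transform of a product is a convolution.

Define
$$\gamma(\tau)=-\phi(\tau)\,e(\tau)\big(1-\lambda+\lambda\theta^2e(\tau)\big),$$
and let $\gamma_y(x)$ be the real symmetric kernel of $\gamma(h^2\Delta)$. The functions $\gamma/\kappa$ are bounded in $C_c^\infty$, so $\gamma(h^2\Delta)=\kappa\,\mathrm{Loc}_h$. Also $\int\gamma_y(x)\,dy=\gamma(0)=0$. Define the self-adjoint operator $V$ on $E$ by
$$Vf=\Pi\Big(\frac1N\sum_{j=1}^N\frac{\gamma_{X_j}}{p(X_j)}\,f\Big).$$
Its summands are independent and have mean zero. Therefore
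$$\langle Vf,g\rangle=\int p^{-1}\gamma(h^2\Delta)(f\bar g)\,d\nu,\qquad\text{and so}\qquad\|V\|\le C\sigma.\tag{4.2}$$

**Lemma 9.** There is a self-adjoint operator $\mathcal M$ on $E$, with $\|\mathcal M\|\le C\sigma$, such that for $|z|\le5$, in operator norm,
$$J^*(H_N-z)J=(I+\mathcal M)\big[H_0-z+(1-\theta^2z)V\big](I+\mathcal M)+O(\sigma^2+h^2).$$

*Proof.* Take unit vectors $f,g\in E$, and put $F=f/\rho$ and $G=g/\rho$. By (3.4), $\langle(H_N-z)Jf,Jg\rangle_N=\frac12\iint\Phi\,d\pi_Nd\pi_N$, with the symmetric function
$$\Phi=K\cdot\big(F^\sharp\bar G^\sharp-zF\bar G(x)-zF\bar G(y)\big).$$
Let $\Psi=\int\Phi(\cdot,y)\,\pi(dy)$. By (3.1), (3.2) and (3.6),
$$\langle(H_N-z)Jf,Jg\rangle_N=\frac12\int\Psi\,d\pi+\int\Psi\,d\dot\pi+O(\sigma^2).$$
By Lemma 4, the first term is $\int\bar G\,(H-z)F\;m\,d\pi=\langle(H_0-z)f,g\rangle+O(h^2)$.

For the second term we use the exact identities
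$$\int KF^\sharp\bar G^\sharp\,\pi(dy)=m\big[\bar G\,HF+F\,H\bar G-H(F\bar G)\big],$$
$$\int K\,F\bar G(y)\,\pi(dy)=m\big[F\bar G-\theta^2H(F\bar G)\big].$$
They give
$$\Psi=m\big[\bar G(H-z)F+F(H-z)\bar G-(1-\theta^2z)H(F\bar G)\big].\tag{4.3}$$
Define $\langle\mathcal Mf,g\rangle=\int m\rho^{-2}f\bar g\,d\dot\pi$, so that $\|\mathcal M\|\le C\sigma$. By Lemma 4, the first two terms of (4.3), integrated against $\dot\pi$, contribute the operator
$$\mathcal M(H_0-z)+(H_0-z)\mathcal M+O(\sigma h^2).$$

For the last term put $\Upsilon=(\phi e)(h^2\Delta)(f\bar g)$, which is bounded in $\|\cdot\|_{n,1}$. Apply Lemma 4 and (4.1), and commute $\rho^{-1}$ with the $h$-local operator $(\phi e)(h^2\Delta)$. In the norm $\|\cdot\|_{n,1}$ this gives
$$mH(F\bar G)=\frac m\rho\,(H_0+h^2\mathrm{Loc}_r)(\rho^{-1}f\bar g)=\rho^{-1}\Upsilon+O(h).$$
By the definition of $\dot\pi$ and the symmetry of $K$,
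$$\int\rho^{-1}\Upsilon\,d\dot\pi=\int\Big[\frac{q^{-\lambda}}\rho\Upsilon-\lambda K\Big(\frac{q^{-\lambda-1}p}\rho\Upsilon\Big)\Big]d\nu.$$
Both fractions equal $p^{-1}+O(r^2)$. Commute $p^{-1}$ with $K$, and use $K=I-\theta^2H_0+r^2\mathrm{Loc}_r$. The integral becomes
$$\int p^{-1}(1-\lambda+\lambda\theta^2H_0)\Upsilon\,d\nu+O(\sigma r)=-\langle Vf,g\rangle+O(\sigma r).$$
So the last term of (4.3) contributes $(1-\theta^2z)V+O(\sigma h)$.

Finally, $\sigma h\le\sigma^2+h^2$, and each remaining term of the product in the statement contains two factors of size $O(\sigma)$. $\square$

Let $\mathcal C$ consist of the two segments $[\frac14,4]\pm ih$. For $z\in\mathcal C$ put $W_z=|H_0-z|^{-1/2}$ on $E$, so that $\|W_z\|^2\le1/h$.

**Lemma 10.** With probability at least $1-\frac12e^{-L}$, we have $\sup_{z\in\mathcal C}\|W_zVW_z\|\le C\delta$.

*Proof.* We use the matrix Bernstein inequality [T, Theorem 1.4]. It states that if $A_j$ are independent centred Hermitian $d\times d$ matrices with $\|A_j\|\le R$ and $\|\sum\mathbb EA_j^2\|\le\mathsf v$, then
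$$\Pr\Big[\Big\|\sum A_j\Big\|\ge s\Big]\le2d\exp\Big(-\frac{s^2/2}{\mathsf v+Rs/3}\Big).$$

Fix $z$. Then $W_zVW_z=N^{-1}\sum_jA(X_j)$, where
$$A(y)=S_y^*\operatorname{sgn}(\gamma_y)S_y,\qquad S_y=(|\gamma_y|/p(y))^{1/2}W_z:E\to L^2(M).$$
Write $\operatorname{Re}z=e(h^2\zeta_*^2)$ with $\frac13\le h\zeta_*\le\sqrt\Lambda$. For $\varphi_i\in E$ we have $|e(h^2\zeta_i^2)-z|\ge c'h(1+|\zeta_i-\zeta_*|)$. By (F2),
$$\|S_y\|^2\le\|S_y\|_{HS}^2=\frac1{p(y)}\int|\gamma_y(x)|\sum_{\varphi_i\in E}\frac{|\varphi_i(x)|^2}{|e(h^2\zeta_i^2)-z|}\,dx\le C\kappa\ell h^{-n}=:R.$$
Hence $\|A(y)\|\le R$ and $A(y)^2\le R\,S_y^*S_y$. Since $\int|\gamma_y(x)|\,dy\le C\kappa$, we have $\mathbb E\,S_{X_1}^*S_{X_1}\le C\kappa W_z^2\le C\kappa/h$.

Apply Bernstein's inequality at each point of an $h$-net of $\mathcal C$. The number of net points times $\dim E$ is at most $Ch^{-n-1}\le CN$. With the stated probability, all net points satisfy
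$$\|W_zVW_z\|\le C\Big(\sqrt{\frac{L\kappa^2\ell}{Nh^{n+1}}}+\frac{L\kappa\ell}{Nh^n}\Big)\le C\delta\big(1+\sigma\sqrt{\ell h}\big)\le C\delta.$$
If $|z-z'|\le h$, then $\|W_zW_{z'}^{-1}\|\le\sqrt2$. So the bound extends to all of $\mathcal C$. $\square$

## 5. Proof of Theorem 1

We work on the intersection of the events of Lemmas 6 and 10. Fix a real $\chi\in C_c^\infty((\frac14,4))$ equal to $1$ on $[\frac13,3]$. Define
$$b(\tau)=1_{[0,\Lambda]}(\tau)\,\frac{(1-\theta^2e(\tau))\,\chi(e(\tau))}{2\sqrt{e(\tau)}},\qquad D_t=-\frac ih\int_0^tb(h^2\Delta)\,U^{t-s}VU^s\,ds.$$
The functions $b$ are bounded in $C_c^\infty((0,\Lambda))$. Theorem 1 follows from a more precise statement.

**Proposition 11.** We have $\|D_t\|\le C(\ell\delta+\beta)$. For unit $f$ in the range of $1_{[1/2,2]}(h^2\Delta)$,
$$\|U_N^tJf-JU^tf-JD_tf\|_N\le C\ell(\delta^2+\beta).$$

*Proof.* **Step 1: a contour formula.** On the strip $|\operatorname{Im}z|\le h$, write $z=x+iy$ and put
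$$\Theta_t(z)=\big(\chi(x)+iy\chi'(x)-\tfrac12y^2\chi''(x)\big)e^{-it\sqrt z/h}.$$
Then $|\Theta_t|\le C$ and $|\bar\partial\Theta_t|\le Cy^2$. Orient $\mathcal C$ clockwise, and define
$$\mathcal I[\mathcal F]=\frac1{2\pi i}\int_{\mathcal C}\Theta_t(z)\mathcal F(z)\,dz.$$
For every self-adjoint $A\ge0$, the Cauchy–Pompeiu formula and the bound $\|(A-z)^{-1}\|\le1/|y|$ give
$$\mathcal I[(A-z)^{-1}]=\chi(A)e^{-it\sqrt A/h}+O(h^2).\tag{5.1}$$
Also $\|\int_{\mathcal C}W_z^2\,|dz|\|\le C\ell$. By Cauchy–Schwarz,
$$\|\mathcal I[W_z\mathcal F(z)W_z]\|\le C\ell\sup_{\mathcal C}\|\mathcal F\|.\tag{5.2}$$

**Step 2: eliminating the complement of $JE$.** Let $Q$ be the orthogonal projection onto $(JE)^\perp$, and let $H_\perp=QH_NQ$ on that space. By Lemma 8, $H_\perp\ge10$ and $\|H_\perp^{-1/2}QB\|\le C(\sigma+h^2)$. For $|z|\le5$ it follows that
$$Z(z):=(H_\perp-z)^{-1}QB=\sum_{j\ge0}z^jZ_j,\qquad\|Z_j\|\le C\beta10^{-j},\qquad\|B^*Z(z)\|\le C(\sigma^2+h^2).$$

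Solve $(H_N-z)(Jf'+g)=Jf$ with $f,f'\in E$ and $g\perp JE$. Applying $Q$ gives $g=-Z(z)f'$. Applying $J^*$ then gives
$$\big[J^*(H_N-z)J-B^*Z(z)\big]f'=J^*Jf.$$
Note that $\sigma^2+h^2=h\beta$. For $z\in\mathcal C$, Lemma 9 therefore yields
$$(H_N-z)^{-1}J=(J-Z(z))(I+\mathcal M)^{-1}\mathcal R(z)(I+\mathcal M)^{-1}J^*J,\tag{5.3}$$
where
$$\mathcal R(z)=\big[H_0-z+(1-\theta^2z)V+O(h\beta)\big]^{-1}.$$
The next step shows that this inverse exists.

**Step 3: a Neumann series.** The operator $W_z(H_0-z)W_z$ is unitary. By Lemma 10, the rest of the bracket, multiplied on both sides by $W_z$, has norm at most $C(\delta+\beta)\le\frac12$. With $R_0=(H_0-z)^{-1}$, we obtain $\mathcal R=W_zO(1)W_z$ and
$$\mathcal R=R_0-(1-\theta^2z)R_0VR_0+W_z\,O(\delta^2+\beta)\,W_z.$$

By (5.2), $\|\mathcal I[z^j\mathcal R]\|\le C\ell5^j$. Apply $\mathcal I$ to (5.3). The terms containing $Z$ total at most $C\sum_j\beta10^{-j}\ell5^j\le C\ell\beta$. Replacing $(I+\mathcal M)^{-1}$ and $J^*J$, which do not depend on $z$, by $I$ also costs $O(\ell\beta)$. Thus (5.1) and (5.2) give
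$$\chi(H_N)U_N^tJ=J\chi(H_0)U^t+JD_t'+O(\ell(\delta^2+\beta)),\tag{5.4}$$
where $D_t'=-\mathcal I[(1-\theta^2z)R_0VR_0]$ satisfies $\|D_t'\|\le C\ell\delta$.

**Step 4: identifying $D_t'$.** Put $\omega_j=\sqrt{e(h^2\zeta_j^2)}$, $\mathsf e_j=e^{-it\omega_j/h}$ and $\chi_\theta(\omega)=(1-\theta^2\omega^2)\chi(\omega^2)$. Apply the Cauchy–Pompeiu formula to $D'_t$. The area term has norm $O(h\|V\|)$, because $\|R_0VR_0\|\le\|V\|/y^2$. The main term has matrix entries $V_{jl}$ multiplied by the divided difference
$$\frac{\chi_\theta(\omega_j)\mathsf e_j-\chi_\theta(\omega_l)\mathsf e_l}{\omega_j^2-\omega_l^2}=\frac{\chi_\theta(\omega_j)}{2\omega_j}\,\frac{\mathsf e_j-\mathsf e_l}{\omega_j-\omega_l}+\frac{\chi_\theta(\omega_j)(\mathsf e_j-\mathsf e_l)}{2\omega_j(\omega_j+\omega_l)}+\frac{\chi_\theta(\omega_j)-\chi_\theta(\omega_l)}{\omega_j^2-\omega_l^2}\,\mathsf e_l.$$
The first term on the right gives exactly $D_t$.

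In the other two terms, the coefficients of $\mathsf e_j$ and $\mathsf e_l$ are uniformly smooth functions of $(\omega_j,\omega_l)$ on a bounded square. Entrywise multiplication by such a function increases operator norms by at most a constant factor, as one sees by expanding a smooth periodic extension in a Fourier series. Hence $D_t'=D_t+O(\|V\|)=D_t+O(\beta)$.

**Step 5: removing the cutoff.** For $f$ as in the statement, $\chi(H_0)f=f$. Since $D_0=0$, formula (5.4) at $t=0$ gives $\chi(H_N)Jf=Jf+O(\ell(\delta^2+\beta))$. The operator $U_N^t$ is unitary on $\mathcal H$ and commutes with $\chi(H_N)$. So the cutoff can be dropped from (5.4) applied to $f$. $\square$

## 6. Proof of Theorem 2

Let $f_t$ be as in Lemma 5, and put $F_t=f_t/\rho$ and $u_t=u-u(x_t)$. By Lemma 5 and Theorem 1, on the sample,
$$U_N^t\psi=F_t+\Xi_t,\qquad\|\Xi_t\|_N\le C\ell(\delta+\beta)+O(h^\infty).$$
Lemma 5 gives $\int u_t|F_t|^2d\mu=O(h)$ and $\|u_tF_t\|_{n,2}=O(\sqrt h)$. By (3.3) and $\sigma\le\sqrt h$,
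$$\int u_t|F_t|^2d\mu_N=O(h),\qquad\|u_tF_t\|_N=O(\sqrt h),\qquad\int|F_t|^2d\mu_N=p(x_t)^{2\lambda-1}+O(\sqrt h).$$
Expanding the squares gives
$$\langle u\rangle_t-u(x_t)=\frac{\int u_t|\Xi_t|^2d\mu_N+O\big(h+\sqrt h\,\|\Xi_t\|_N\big)}{p(x_t)^{2\lambda-1}+O(\sqrt h)+O(\|\Xi_t\|_N)}.\tag{6.1}$$
The constant in the last term of the denominator does not depend on $\psi$. So the denominator is bounded below when $c$ and $h_0(\psi)$ are small. The numerator is $O(h+\|\Xi_t\|_N^2)$. Since $\ell^2h^2\le Ch$, this proves (1.2). $\square$

## 7. Proof of Theorem 3

Take $L=\log N$. The hypotheses imply
$$Nh^{n+1}\to\infty,\qquad\ell\le\log N,\qquad\ell(\delta+\beta)\to0,\qquad\ell(\delta^2+\beta)=o(\sqrt\Gamma).$$
By Proposition 11, with probability tending to one,
$$\Xi_t=JD_tf_0+o(\sqrt\Gamma)\quad\text{in }\mathcal H.\tag{7.1}$$
Write $\mathsf b=b(h^2\Delta)$. Then $D_tf_0=N^{-1}\sum_jY_j$, where the vectors $Y_j=Y(X_j)$ are independent and centred, and
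$$Y(y)=-\frac i{h\,p(y)}\int_0^t\mathsf b\,U^{t-s}(\gamma_yf_s)\,ds.$$
For $a$ in a bounded subset of $C^\infty(M)$, let $\mathcal A(a)$ be the double integral in Theorem 3 with $\tilde u$ replaced by $a$. Note that $\mathcal A(a)=O(\kappa^2)$.

**Step 1: the mean.** We claim that
$$\mathbb E\langle aY_1,Y_1\rangle=h^{-n-1}\big(\mathcal A(a)+o(\kappa^2)\big).\tag{7.2}$$
Call the two time variables $s$ and $s+h\tau$, and put
$$\mathcal T=U^{h\tau}\big(U^{s-t}\,\mathsf b\,a\,\mathsf b\,U^{t-s}\big),\qquad\mathcal G=\gamma(h^2\Delta)\,p^{-1}\gamma(h^2\Delta)=\kappa^2\mathrm{Loc}_h.$$
The kernel of $\mathcal G$ is $\int\gamma_y(x)\gamma_y(x')p(y)^{-1}dy$. Therefore
$$\mathbb E\langle aY_1,Y_1\rangle=\frac1h\int_0^t\int_{-s/h}^{(t-s)/h}I(s,\tau)\,d\tau\,ds,$$
where
$$I(s,\tau)=\iint\mathcal T(x,x')\,\mathcal G(x,x')\,f_s(x')\,\overline{f_{s+h\tau}(x)}\,dx\,dx'.$$

We first find an integrable majorant. Since $\|\mathsf b\|_{L^2\to L^\infty}\le Ch^{-n/2}$, we always have $|\mathcal T(x,x')|\le Ch^{-n}$. When $\operatorname{dist}(x,x')\le c'h|\tau|$, this improves to $Ch^{-n}(1+|\tau|)^{-2}$. To see this, fix a small $t_0>0$.

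- For $|h\tau|\le t_0$, use the parametrix in (F3). Its phase is $(x-x')\cdot\eta-h\tau P+O(h^2\tau^2)$, and the $\eta$-gradient of the phase has size at least $c''h|\tau|$. Integrate by parts twice.
- For $t_0\le|h\tau|\le t$, every ray has length between $|h\tau|/2$ and $\frac34\operatorname{inj}(M)$. It therefore ends at distance at least $|h\tau|/2$ from its start. By Egorov's theorem the kernel is $O(h^\infty)$ in the region considered.

Together these bounds give
$$|\mathcal T(x,x')|\le Ch^{-n}(1+|\tau|)^{-2}(1+\operatorname{dist}(x,x')/h)^2.$$
Schur's test then yields
$$|I(s,\tau)|\le C\kappa^2h^{-n}(1+|\tau|)^{-2}.\tag{7.3}$$

Now let $\tau$ stay bounded. By (F3), $\mathcal T$ is a ΨDO with principal symbol $e^{-i\tau P(\eta)}b(|\eta|^2)^2a_{t-s}(x,\eta)$, where $a_{t-s}$ is $a$ composed with the flow of $P$ for time $t-s$. The principal symbol of $\mathcal G$ is $p^{-1}\gamma(|\xi|^2)^2$. Multiplying two kernels convolves their symbols in the fibre, with a factor $(2\pi h)^{-n}$. By Lemma 5, $f_{s+h\tau}=e^{-i\tau P(\xi_s)}f_s+O(\sqrt h)$ in $L^2$. Using Lemma 5 once more,
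$$(2\pi h)^nI(s,\tau)=\frac1{p(x_s)}\int_{T^*_{x_s}M}e^{-i\tau(P(\eta)-P(\xi_s))}\,b(|\eta|^2)^2\,\gamma(|\xi_s-\eta|^2)^2\,a_{t-s}(x_s,\eta)\,d\eta+o(\kappa^2).$$

The main term decays rapidly in $\tau$, uniformly in $\theta$, because $\partial_\eta P\ne0$ on the support of $b$. By (7.3) we may therefore integrate this expansion over $\tau\in\mathbb R$. Fourier inversion turns the exponential into $2\pi/v$ times surface measure on $|\eta|=1$. Since $b(1)^2=\hat k(\theta)^2/(4e(1))$ and $\phi=1$ on $[0,4]$, we obtain (7.2).

**Step 2: concentration.** We have
$$\langle aD_tf_0,D_tf_0\rangle=N^{-2}\sum_{j,l}\langle aY_j,Y_l\rangle.$$
The bound $\|\gamma_y\|_\infty\le C\kappa h^{-n}$ gives $\|Y_j\|\le C\kappa h^{-n-1}$. Formula (7.2) with $a=1$ gives $\mathbb E\|Y_j\|^2\le C\kappa^2h^{-n-1}$. So the diagonal part of the sum has variance at most
$$CN^{-3}\kappa^4h^{-3n-3}=\frac{C\Gamma^2}{Nh^{n+1}}=o(\Gamma^2).$$

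For the off-diagonal part, take $g\in L^2(M)$ and put $g_s=U^{s-t}\mathsf bg$. Then
$$\langle Y(y),g\rangle=-\frac i{h\,p(y)}\Big[\gamma(h^2\Delta)\int_0^tf_s\bar g_s\,ds\Big](y).$$
The pointwise bound in Lemma 5 gives $\sup_x\int_0^t|f_s(x)|^2ds\le Ch^{(1-n)/2}$. By Cauchy–Schwarz in $s$,
$$\mathbb E|\langle Y_1,g\rangle|^2\le C\kappa^2h^{-2}\Big\|\int_0^tf_s\bar g_s\,ds\Big\|^2\le C\kappa^2h^{-(n+3)/2}\|g\|^2.$$
Apply this conditionally on $Y_2$, with $g=\bar aY_2$. Terms belonging to distinct unordered pairs $\{j,l\}$ are uncorrelated. So the off-diagonal part has second moment at most
$$CN^{-2}\kappa^4h^{-(n+3)/2-n-1}=C\Gamma^2h^{(n-1)/2}=o(\Gamma^2),$$
since $n\ge2$. We conclude that
$$\langle aD_tf_0,D_tf_0\rangle=\frac{\mathcal A(a)}{Nh^{n+1}}+o_P(\Gamma).\tag{7.4}$$

**Step 3: conclusion.** Taking $a=1$ in (7.4) shows that $\|D_tf_0\|^2=O_P(\Gamma)$. By (7.1), also $\|\Xi_t\|_N^2=O_P(\Gamma)$. Since $D_tf_0\in E$, formulas (7.1) and (3.3) give
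$$\int u_t|\Xi_t|^2d\mu_N=\int u_t\,p^{2\lambda-1}|D_tf_0|^2dx+o_P(\Gamma).$$
Apply (7.4) with $a=u_tp^{2\lambda-1}$ and substitute in (6.1). The other terms in the numerator are $o_P(\Gamma)$ because $h=o(\Gamma)$. The denominator is $p(x_t)^{2\lambda-1}+o_P(1)$. This proves the theorem. $\square$
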